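\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\mb}{\overline{m}}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\title{\bf Negative contributions to $S$ and $T$\\ beyond next-to-leading logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-standard electroweak couplings of the top and bottom quarks can lower both oblique parameters $S$ and $T$. The effect is presently known to next-to-leading-logarithmic accuracy. We show that, to all orders in $\alpha_s$, its logarithms are fixed by the QCD anomalous dimensions of the photon and Higgs fields, together with terms due to the axial anomaly. We compute the leading, three-loop, anomaly term in the running of $T$. This gives the complete QCD result for $S$ and $T$ at next-to-next-to-leading-logarithmic accuracy. For anomaly-free couplings we obtain $T$ to one further order, and the running of $S$ follows to five loops. We apply the result, with two-loop matching, to a renormalizable model in which both parameters are negative.
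\end{abstract}

\section{Introduction}

New physics that takes part in generating the top mass usually shifts the couplings of the third-generation quarks to the $W$ and $Z$. Through loops, these shifts feed into the oblique parameters $S$ and $T$ \cite{PT,early}. Dobrescu and Terning \cite{DT} observed that the contributions can be negative. In an effective theory with cutoff $\Lambda$ they found the one-loop logarithms
\begin{equation}
S^{(t,b)}\approx\frac{4}{3\pi}\left(2\delta g_R^t-\delta g_R^b-3\delta g_L\right)\ln\frac{\Lambda}{M_Z}\,,\qquad
T^{(t,b)}\approx\frac{3m_t^2\,\delta g_R^t}{\pi^2\alpha v^2}\ln\frac{\Lambda}{m_t}\,,
\label{old}
\end{equation}
which are both negative when the only shift is $\delta g_R^t<0$.

This calculation has since been absorbed into the standard model effective field theory (SMEFT). The one-loop running \cite{JMT} and the one-loop finite terms \cite{NLO} are known in full. Born, Fuentes-Mart\'{\i}n and Thomsen have obtained the two-loop running \cite{BFT}, and Haisch and Stefanek have used it to predict the precision observables at next-to-leading-logarithmic (NLL) accuracy \cite{HS}. The next order (NNLL) requires three-loop running and two-loop finite terms. To our knowledge neither has been given for the couplings in eq.~(\ref{old}).

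Here we supply all the QCD terms of that order, and several beyond it. Chiral symmetry reduces most of the problem to current correlators that were computed for other purposes, and we take those from the literature. One coefficient, which comes from the axial anomaly, is not fixed in this way, and we calculate it. Section 2 contains the reduction and the resummed formulas, and Section 3 evaluates them. Section 4 treats a model with a vector-like quark doublet, where a physical mass replaces the cutoff. Section 5 says what remains open. The loop integrals are in the Appendix.

\section{An effective field theory calculation to all orders in QCD}

Let $\cZ^\mu=gW_3^\mu-g'B^\mu$ and $q_L=(t_L,b_L)$. In unitary gauge we add to the standard model (SM) the interactions
\begin{align}
{\cal L}_{\rm vertex}={}&\delta g_L\,(gW_j^\mu-g'\delta_{3j}B^\mu)\,\bar q_L\gamma_\mu\sigma^jq_L\nonumber\\
&+\cZ^\mu\left(\delta g_0\,\bar q_L\gamma_\mu q_L+\delta g_R^t\,\bar t_R\gamma_\mu t_R+\delta g_R^b\,\bar b_R\gamma_\mu b_R\right).
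\label{vertex}
\end{align}
Setting $\delta g_0=0$ gives the Lagrangian of \cite{DT}. The oblique parameters are
\begin{equation}
S=\frac{16\pi}{M_Z^2}\,{\rm Re}\Big[\Pi_{33}(q^2)-\Pi_{3Q}(q^2)\Big]_{q^2=0}^{q^2=M_Z^2}\,,\qquad
\alpha T=\frac{4}{v^2}\left[\Pi_{11}(0)-\Pi_{33}(0)\right],
\end{equation}
with the SM contribution subtracted and $v=246$ GeV. Their tree-level parts, which come from bosonic operators, are denoted by $S^0(\mu)$ and $T^0(\mu)$.

We work to first order in the $\delta g$'s. We include every diagram whose internal lines are quarks and gluons, and no loops of electroweak bosons. There are three colors and six flavors, and only the top is massive. Its $\MS$ mass is $m=m(\mu)$, and
\begin{equation}
\mb=m(\mb)\,,\qquad a=\alpha_s(\mu)/\pi\,,\qquad l=\ln(\mu^2/m^2)\,.
\end{equation}

Write $J_V^q=\bar q\gamma_\mu q$ and $J_A^q=\bar q\gamma_\mu\gamma_5q$. Equation (\ref{vertex}) shifts the current $J_3$ that couples to $\cZ$ by $\delta J=\sum_q(\delta g_V^qJ_V^q+\delta g_A^qJ_A^q)$, where
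\begin{equation}
\delta g_{V,A}^t=\tfrac12\left[\delta g_R^t\pm(\delta g_0+\delta g_L)\right],\qquad
\delta g_{V,A}^b=\tfrac12\left[\delta g_R^b\pm(\delta g_0-\delta g_L)\right].
\end{equation}
The running will involve only four combinations:
\begin{align}
\eta&=2\delta g_R^t-\delta g_R^b-3\delta g_L+\delta g_0\,,&\omega&=\textstyle\sum_q\delta g_V^q\,,\nonumber\\
\kappa&=\tfrac12(\delta g_R^t-\delta g_0)\,,&\sigma&=\textstyle\sum_q\delta g_A^q\,.
\end{align}
We call the couplings anomaly-free if $\sigma=0$.

Vector currents and non-singlet axial currents are not renormalized by QCD. The singlet axial current is. We use Larin's scheme, in which the anomaly equation keeps its one-loop form. All six $\delta g_A^q$ then run at the same rate \cite{Larin}:
\begin{equation}
\frac{d\,\delta g_A^q}{d\ln\mu^2}=\frac{d\kappa}{d\ln\mu^2}=\frac16\frac{d\sigma}{d\ln\mu^2}=\gamma_A\,\sigma\,,\qquad
\gamma_A=\frac12a^2+\frac{55}{24}a^3+\dots
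\label{runA}
\end{equation}
The sum defining $\sigma$ includes the light-quark couplings generated in this way. The quantities $\eta$, $\omega$ and $\delta g_L$ do not run.

To find the running of $S^0$ and $T^0$ we use the method of external sources \cite{sources}. Couple QCD to $6\times6$ matrices of vector, axial and scalar fields $\cV_\mu$, $\cA_\mu$ and $\cM$. Let the derivative with respect to $\mu$ include the running of $a$, $\cM$ and $\cA$. The remaining $\mu$ dependence of the generating functional $\Gamma$ comes from counterterms that contain only the sources. In a mass-independent scheme these are local and of dimension four, with coefficients that depend only on $a$. They respect $C$, $P$ and local $SU(6)_L\times SU(6)_R\times U(1)_V$. (The flavor anomalies are finite and at least cubic in the sources, so they play no role here.)

Because of the gluon anomaly, $\tr\,\cA_\mu$ may also appear outside covariant derivatives. The SM fields have $\tr\,\cA_\mu=0$, so we need at most one such factor. It must multiply an invariant $C$-even axial vector of dimension three. The only one is $i\,\tr(\cM^\dagger D_\mu\cM)+{\rm h.c.}$, which for constant Hermitian $\cM$ is proportional to $\tr(\cA_\mu\cM^2)$. Omitting the potential for $\cM$, we therefore have, to all orders in $a$,
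\begin{align}
\frac{d\Gamma}{d\ln\mu^2}=\frac{1}{16\pi^2}\int d^4x\,\Big\{&-\gamma_S\,\tr\left(\cV_{\mu\nu}^2+\cA_{\mu\nu}^2\right)-\tfrac16\gamma_S'\,(\tr\,\cV_{\mu\nu})^2\nonumber\\
&+3\gamma_T\,\tr\left(D_\mu\cM^\dagger D^\mu\cM\right)+24\gamma_T'\,\tr\,\cA^\mu\,\tr\left(\cA_\mu\cM^2\right)\Big\}\,,
\label{master}
\end{align}
where $D_\mu\cM=\partial_\mu\cM-i[\cV_\mu,\cM]+i\{\cA_\mu,\cM\}$ and the four $\gamma$'s are functions of $a$.

Now insert the electroweak fields. We have $\tr\,\cA=\sigma\cZ$, $\tr(\cA\cM^2)=-m^2\cZ/4+O(\delta g)$, and
\begin{equation}
\tr(D\cM^\dagger D\cM)=m^2\left[(\tfrac12+\delta g_L)^2g^2(W_1^2+W_2^2)+(\tfrac12+\delta g_L-2\kappa)^2\cZ^2\right].
\end{equation}
The second line of eq.~(\ref{master}) is thus a custodially symmetric term, which renormalizes $v$, plus $-6m^2(\kappa\gamma_T+\sigma\gamma_T')\cZ^2$.

The shift in $\Pi_{33}-\Pi_{3Q}$ is the correlator of $\delta J$ with
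\begin{equation}
2J_3-J_Q=-\sum_q\left(\tfrac16J_V^q+T_3^qJ_A^q\right).
\label{probe}
\end{equation}
In the first line of eq.~(\ref{master}), the single flavor trace of these two currents is $-\eta/6$ and the double trace is $-\omega$. Since $S$ and $T$ do not depend on $\mu$, it follows that
\begin{equation}
\frac{dS^0}{d\ln\mu^2}=-\frac{2}{3\pi}\left(\eta\gamma_S+\omega\gamma_S'\right),\qquad
\frac{dT^0}{d\ln\mu^2}=-\frac{3m^2}{\pi^2\alpha v^2}\left(\kappa\gamma_T+\sigma\gamma_T'\right).
\label{RGE}
\end{equation}

Three of the four functions can be identified by evaluating eq.~(\ref{master}) on simpler backgrounds. A pure photon background shows that $\gamma_S$ and $\gamma_S'/6$ are the non-singlet and singlet QCD factors in the QED beta function. They were computed to five loops by Baikov, Chetyrkin, K\"uhn and Rittinger. Setting $n_f=6$ in eq.~(4.3) of \cite{BCKR} gives
\begin{align}
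\gamma_S&=1+a+\frac{27}{16}a^2+\left(\frac{257}{576}-\frac{55}{18}\zeta_3\right)a^3-17.88\,a^4+\dots\,,\nonumber\\
\gamma_S'&=\left(\frac{55}{36}-\frac{10}{3}\zeta_3\right)a^3-15.16\,a^4+\dots
\label{gS}
\end{align}
A background with only $\cM(x)$ shows that $\gamma_T$ governs the $q^2$ divergence of the massless scalar correlator. It is the QCD factor in the anomalous dimension of the Higgs field. Chetyrkin's four-loop result, eq.~(16) of \cite{Chet}, gives
\begin{align}
\gamma_T=-\frac{\gamma_q^{SS}}{6}={}&1+\frac53a+\left(\frac{311}{72}-\frac{\zeta_3}{2}\right)a^2\nonumber\\
&+\left(\frac{75173}{5184}-\frac{2653}{216}\zeta_3-\frac{29}{8}\zeta_4+\frac{65}{12}\zeta_5\right)a^3+\dots
\label{gT}
\end{align}
The last two coefficients are $3.718$ and $1.430$. The Ward identity behind this step is familiar from mass corrections to $Z$ decays \cite{CKK}.

We find $\gamma_T'$ along with the finite terms of $T$. Define $F$ and $G$ by the vacuum polarizations at $q^2=0$,
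\begin{equation}
\big\langle(J_A^t-J_A^b)(J_A^t-J_A^b)\big\rangle=\frac{3m^2}{2\pi^2}F\,,\qquad
\big\langle(J_A^t-J_A^b)\,J_A^b\big\rangle=\frac{3m^2}{2\pi^2}G\,.
\end{equation}
At $q^2=0$ conserved currents drop out, so all the massless $J_A^q$ are equivalent. Hence $J_3\to-\frac14(J_A^t-J_A^b)$ and $\delta J\to\delta g_A^t(J_A^t-J_A^b)+\sigma J_A^b$. The charged polarization $\Pi_{11}(0)$ is multiplied by $1+4\delta g_L$. Using $\kappa=\delta g_A^t+\delta g_L/2$, we get
\begin{equation}
\alpha(T-T^0)=\frac{3m^2}{\pi^2v^2}\left(\kappa F+\sigma G\right)+4\,\delta g_L\,\Delta\rho_t\,,
\label{Tloop}
\end{equation}
where $\Delta\rho_t$ is the top contribution to the $\rho$ parameter in the SM.

Both $F$ and $\Delta\rho_t$ are known to three loops. From eqs.~(4) and (13) of \cite{CKS},
\begin{align}
F&=l+a\left(\frac1{12}-\frac l3+l^2\right)+a^2\left[2.519-\left(\frac{209}{144}+\frac{\zeta_3}{2}\right)l+O(l^2)\right],\label{F}\\
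\Delta\rho_t&=\frac{3\mb^2}{16\pi^2v^2}\left(1-0.193\,a-3.970\,a^2\right)_{\mu=\mb}\,.
\end{align}
These massive vacuum diagrams test eq.~(\ref{gT}), which came from massless propagators. With $d\ln m/d\ln\mu^2=-a-\frac{27}{8}a^2$ and $da/d\ln\mu^2=-\frac74a^2$, the derivative $d(m^2F)/d\ln\mu^2$ at $l=0$ equals $m^2\gamma_T$ through order $a^2$, as it must.

The function $G$ starts at three loops, with the diagram in which two gluons join two quark triangles. We evaluate it in the Appendix:
\begin{equation}
G=-\frac{a^2}{4}\left(l^2+3l+\frac74\right)+O(a^3)\,.
\label{G}
\end{equation}
Equations (\ref{runA}), (\ref{RGE}) and (\ref{Tloop}) imply
\begin{equation}
m^2\gamma_T'=\frac{d(m^2G)}{d\ln\mu^2}+\gamma_A\,m^2(F+6G)\,.
\end{equation}
The logarithm cancels on the right, leaving
\begin{equation}
\gamma_T'=-\frac34a^2+O(a^3)\,.
\label{gTp}
\end{equation}
The SM $\rho$ parameter does not contain this coefficient, because the SM has $\sigma=0$. It is needed for the simplest non-standard coupling, $\delta g_R^t$ alone.

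For the finite terms of $S$, write the vector and axial polarizations of the top as $\Pi_{V,A}(q^2)-\Pi_{V,A}(0)=-q^2P_{V,A}/(4\pi^2)$. Let $P_0$ be the real part of the same function for a massless quark at $q^2=M_Z^2$. We expand the two-loop expressions of \cite{twoloop} in $z=M_Z^2/(4m^2)$ and replace the pole mass by $m[1+a(\frac43+l)]$:
\begin{align}
P_V&=l+a\left(\frac{13}{12}-l\right)+z\left[\frac45+a\left(\frac{776}{405}-\frac85l\right)\right]+\frac{12}{35}z^2\,,\nonumber\\
P_A&=l-1-a\left(\frac{29}{36}+l\right)+z\left[\frac25+a\left(\frac{257}{405}-\frac45l\right)\right]+\frac{4}{35}z^2\,,\nonumber\\
P_0&=(1+a)\ln\frac{\mu^2}{M_Z^2}+\frac53+a\left(\frac{55}{12}-4\zeta_3\right).
\label{P}
\end{align}
The omitted powers of $z$ contribute less than $10^{-3}$.

We can now integrate eq.~(\ref{RGE}) from $\Lambda$ to $\mb$ and add the finite terms, using eqs.~(\ref{probe}) and (\ref{Tloop}). With $S=S^0(\Lambda)+S^{(t,b)}$ and $T=T^0(\Lambda)+T^{(t,b)}$, our main result is
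\begin{align}
S^{(t,b)}={}&\frac{2}{3\pi}\int_{\mb^2}^{\Lambda^2}\frac{d\mu^2}{\mu^2}\left(\eta\gamma_S+\omega\gamma_S'\right)\nonumber\\
&+\frac{2}{3\pi}\Big[\delta g_V^tP_V+3\delta g_A^tP_A+(\delta g_V^b-3\delta g_A^b)P_0\Big]_{\mu=\mb}\,,\label{Sres}\\[2mm]
T^{(t,b)}={}&\frac{3}{\pi^2\alpha v^2}\int_{\mb^2}^{\Lambda^2}\frac{d\mu^2}{\mu^2}\,m^2\left(\kappa\gamma_T+\sigma\gamma_T'\right)\nonumber\\
&+\frac{3\mb^2}{\pi^2\alpha v^2}\Big[\kappa F+\sigma G\Big]_{\mu=\mb}+\frac{4\,\delta g_L\,\Delta\rho_t}{\alpha}\,.\label{Tres}
\end{align}
At $a=0$ the logarithms reduce to eq.~(\ref{old}).

An N$^k$LL prediction needs $(k+1)$-loop running and $k$-loop finite terms. Both formulas are therefore complete at NNLL in QCD for all four couplings in eq.~(\ref{vertex}). When $\sigma=0$, eq.~(\ref{Tres}) is complete at N$^3$LL.

In the Warsaw basis of the SMEFT \cite{Warsaw} one has $\alpha T^0=-v^2C_{HD}/2$, $\delta g_R^t=-v^2C_{Hu}^{33}/2$ and $\delta g_0=-v^2C_{Hq}^{(1)33}/2$. The second of eqs.~(\ref{RGE}) then gives the terms of order $y_t^2\alpha_s^n$ in the mixing of these operators:
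\begin{equation}
16\pi^2\frac{dC_{HD}}{d\ln\mu}\supset24y_t^2\left[\gamma_T\left(C_{Hq}^{(1)33}-C_{Hu}^{33}\right)+\gamma_T'\,\tr\left(2C_{Hq}^{(1)}-C_{Hu}-C_{Hd}\right)\right].
\end{equation}
The one-loop term is that of \cite{JMT}. The two-loop term belongs to the results of \cite{BFT}, although we have not compared it with their supplementary files. The higher terms extend those results.

\section{Numerical results and comparison with experiment}

We take $\mb=163$ GeV, $\alpha_s(\mb)=0.108$, $M_Z=91.19$ GeV and $\alpha=1/128$. With the couplings specified at $\Lambda$,
\begin{equation}
T^{(t,b)}=17.08\left(c_\kappa\,\kappa+c_\sigma\,\sigma\right)+4.22\,\delta g_L\,.
\label{cdef}
\end{equation}
Table 1 lists the coefficients, with the integrals evaluated by Simpson's rule. To isolate the successive terms, every resummed row uses the same four-loop running of $m$ and $\alpha_s$ \cite{running}.

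\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|r|r|r|}\hline\hline
$\Lambda$ & 1 TeV & 2 TeV & 10 TeV\\\hline
$\alpha_s(\Lambda)$ & 0.0882 & 0.0824 & 0.0716\\
$m^2(\Lambda)/\mb^2$ & 0.779 & 0.717 & 0.605\\\hline
$c_\kappa$, no QCD & 3.628 & 5.014 & 8.233\\
$c_\kappa$, LL & 3.196 & 4.232 & 6.351\\
$c_\kappa$, NLL & 3.362 & 4.445 & 6.650\\
$c_\kappa$, NNLL & 3.376 & 4.462 & 6.672\\
$c_\kappa$, N$^3$LL & 3.379 & 4.465 & 6.675\\\hline
$c_\sigma$, NLL & $-0.003$ & $-0.005$ & $-0.010$\\
$c_\sigma$, NNLL & $-0.006$ & $-0.008$ & $-0.015$\\\hline
\end{tabular}
\end{center}
\caption{\small The coefficients in eq.~(\ref{cdef}) at successive orders in QCD.}
\end{table}

For $\Lambda=1$ TeV the NNLL result is
\begin{align}
S^{(t,b)}&=1.29\,\delta g_R^t-1.40\,\delta g_R^b-3.27\,\delta g_L+2.33\,\delta g_0\,,\nonumber\\
T^{(t,b)}&=28.8\,\delta g_R^t-0.05\,\delta g_R^b+4.22\,\delta g_L-28.7\,\delta g_0\,.
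\label{numbers}
\end{align}
The coefficients of $\delta g_R^t$ in \cite{DT} were $2.04$ and $34.0$. Most of the change is already present at NLL. The NNLL terms raise $c_\kappa$ by $0.4\%$ and double the small coefficient $c_\sigma$. The N$^3$LL terms add $0.1\%$ to $c_\kappa$.

The signs found in \cite{DT} persist at these orders. For $\delta g_R^t$ alone, $\kappa=\sigma$ at $\Lambda$. The integral of $\gamma_A$ over all scales above $\mb$ is about $0.01$, and $|\gamma_T'|<10^{-3}$ there. The integrand of eq.~(\ref{Tres}) therefore has the sign of $\delta g_R^t$ at every scale. In eq.~(\ref{Sres}) the square bracket is about $-1.4\,\delta g_R^t$, and the integral outweighs it once $\Lambda>1.5\,\mb$. Thus $\delta g_R^t<0$ lowers both parameters for any cutoff at which the effective theory applies.

As an illustration, take the fit $S=-0.05\pm0.07$, $T=0.00\pm0.06$, with correlation $0.93$ and $U=0$ \cite{PDG}. If $\delta g_R^t$ is the only non-zero coefficient at 1 TeV, eq.~(\ref{numbers}) gives
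\begin{equation}
\delta g_R^t=(1.4\pm0.8)\times10^{-3}\,.
\end{equation}
The gain over the bound $\delta g_R^t<0.02$ of \cite{DT} comes from newer data and from varying only one coupling. A full fit must also include the loops of electroweak bosons. They are known at NLL \cite{HS} and are expected to be larger than the terms added here.

\section{A model with a vector-like quark doublet}

The values $S^0(\Lambda)$ and $T^0(\Lambda)$ depend on the high energy theory. As an example, add to the SM a vector-like doublet $(X,t')$ with electric charges $5/3$ and $2/3$. Its oblique corrections are known at one loop \cite{VLQ}. The mass terms are
\begin{equation}
-{\cal L}=m_0\,\bar t_Lt_R+\Delta\,\bar t'_Lt_R+M_X\left(\bar t'_Lt'_R+\bar X_LX_R\right)+{\rm h.c.}
\end{equation}
Let $m$ and $M$ be the mass eigenvalues of charge $2/3$. Let $s$ and $c$ be the sine and cosine of the right-handed mixing angle. Then $M_X^2=M^2c^2+m^2s^2$, and the left-handed mixing is $s_L\simeq sm/M$. QCD rescales all masses equally, so $s$ does not run.

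We keep the dimension-six terms that depend on the mixing. Relative corrections of order $s^2$ and $m^2/M^2$ are dropped, as is the mixing-independent effect of the heavy quarks on the gluon self-interactions and propagator. The couplings $(g_L,g_R)$ of the mass eigenstates, apart from the unchanged $\bar bb$ coupling, are
\begin{align}
J_3:\quad&tt\ (\tfrac12,-\tfrac{s^2}{2})\,,\quad t't'\ (-\tfrac12,-\tfrac{c^2}{2})\,,\quad tt'\ (s_L,\tfrac{sc}{2})\,,\quad XX\ (\tfrac12,\tfrac12)\,;\nonumber\\
J_1:\quad&tb\ (\tfrac12,0)\,,\quad t'b\ (\tfrac{s_L}{2},0)\,,\quad Xt\ (-\tfrac{s_L}{2},-\tfrac s2)\,,\quad Xt'\ (\tfrac12,\tfrac c2)\,.
\end{align}

Gluons do not change flavor in this basis, so $\delta g_R^t=-s^2/2$ receives no non-singlet QCD correction. The $t'$ has axial coupling $s^2/4$. When it is integrated out at $\mu=M$, its axial current becomes $\frac14a^2\sum_qJ_A^q$ \cite{decoupling}. Each $\delta g_A^q$ is therefore shifted by $s^2a^2/16$, and
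\begin{equation}
\eta=-s^2,\quad\omega=-\frac{s^2}{4}\,,\quad
\kappa(M)=-\frac{s^2}{4}\left(1-\frac{a^2}{4}\right),\quad
\sigma(M)=-\frac{s^2}{4}\left(1-\frac{3a^2}{2}\right).
\label{match}
\end{equation}

The loops that contain a heavy quark give $S^0$ and $T^0$. A pair of distinct quarks contributes
\begin{equation}
\Pi(0)=\frac{3}{8\pi^2}\left[(g_L^2+g_R^2)\,A(m_1^2,m_2^2)-4g_Lg_R\,m_1m_2\,B(m_1^2,m_2^2)\right],
\label{AB}
\end{equation}
and a diagonal coupling contributes half as much. The Appendix gives $A$ and $B$ to two loops, along with their limits $F_1$, $F_2$ and $F_3$. Taking now $l=\ln(\mu^2/M^2)$, the heavy loops sum to
\begin{align}
\frac{8\pi^2}{3}\Pi_{11}(0)&=\frac{s^2}{4}A(M_X^2,m^2)+s^2m^2\left(\frac{F_1}{2}-F_2\right)+\frac{s^4M^2}{8}(F+F_3)\,,\nonumber\\
\frac{8\pi^2}{3}\Pi_{33}(0)&=\frac{s^2c^2}{4}A(M^2,m^2)+s^2m^2\left(F_1-2F_2\right)+\frac{s^4M^2}{4}F\,.
\end{align}
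The two terms containing $A$ differ by $\frac14s^4M^2\,\partial_lF_1$. At $\mu=M$ we obtain
\begin{equation}
T^0(M)=\frac{3}{8\pi^2\alpha v^2}\left\{s^2m^2\left[3+\left(\frac{53}{6}+\frac43\zeta_2\right)a\right]+\frac23s^4M^2\left(1+\frac a6\right)\right\}.
\label{T0}
\end{equation}

For $S^0$, the $XX$, $t't'$ and $tt'$ loops give
\begin{equation}
S^0=\frac4\pi\left[\frac7{12}P_V(l+s^2)-\frac{7-5s^2}{12}P_V(l)-\frac{s^2}{4}P_1(l)\right].
\end{equation}
Here $P_V$ is taken at $z=0$. The function $P_1$ is its analogue for one heavy and one massless quark \cite{twoloop},
\begin{equation}
P_1=l+\frac13+a\left(\frac{19}{36}-\frac49\zeta_2-l\right).
\end{equation}
Hence
\begin{equation}
S^0(M)=\frac{2s^2}{\pi}\left[1-\left(\frac{19}{36}-\frac29\zeta_2\right)a\right].
\label{S0}
\end{equation}
As a check, the expressions for $S^0$ and $T^0$ at general $\mu$ satisfy eq.~(\ref{RGE}) through two loops. In particular the $s^4M^2$ term is independent of $\mu$.

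Combining eqs.~(\ref{match}), (\ref{T0}) and (\ref{S0}) with eqs.~(\ref{Sres}) and (\ref{Tres}) at $\Lambda=M$ gives an NNLL prediction with no undetermined constants. For $M(M)=2$ TeV,
\begin{equation}
S=-0.31\,s^2\,,\qquad T=-14.0\,s^2+215\,s^4\,.
\end{equation}
At NLL the coefficient of $s^2$ in $T$ is $-14.4$, so the new terms change it by about $3\%$, mostly through the two-loop matching. At this mass both parameters are negative for $s^2\lesssim0.06$. The sign of $S$ is negative for all $M\gtrsim1$ TeV.

\section{Conclusions}

To all orders in QCD, the logarithms induced in $S$ and $T$ by non-standard top and bottom couplings follow from eqs.~(\ref{runA}) and (\ref{RGE}). Together with the anomaly coefficient (\ref{gTp}), these equations take the QCD prediction from NLL to NNLL, and to N$^3$LL for $T$ when the couplings are anomaly-free. The negative contributions found by Dobrescu and Terning survive, and the last known QCD term changes $T$ by one part in a thousand.

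Our result is not the full NNLL prediction of the SMEFT. Three-loop running with internal Higgs or electroweak gauge bosons, such as the terms of order $y_t^4\alpha_s$, is outside the reach of the source argument. So are the corresponding two-loop finite terms. Both may be comparable to the corrections found here. Within QCD, the running of $T^0$ at N$^3$LL for general couplings still lacks the order $a^3$ term of $\gamma_T'$.

\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We first derive eq.~(\ref{G}) and then give the two-loop functions used in Section 4. Throughout, $D=4-2\epsilon$ and
\begin{equation}
E=\Gamma(\epsilon)\,e^{\epsilon(l+\gamma_E)}=\frac{e^{\epsilon l}}{\epsilon}\left(1+\frac{\zeta_2}{2}\epsilon^2+\dots\right).
\end{equation}

The polarization $\Pi(0)$ is the coefficient of $q^2$ in the correlator of the divergences of the two currents. These divergences are
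\begin{equation}
\partial\cdot J_A^b=\frac a4\,[G^c_{\mu\nu}\tilde G^{c\,\mu\nu}]\,,\qquad
\partial\cdot(J_A^t-J_A^b)=2m\,\bar t\,i\gamma_5t\,.
\end{equation}
To first order in $q$, each couples to two gluons of Euclidean momentum $k$ through the anomaly vertex multiplied by a weight $w(k^2)$. The first has $w=1$. The pseudoscalar triangle gives the second $w=-f$, with
\begin{equation}
f(k^2)=\Gamma(1+\epsilon)(\mu^2e^{\gamma_E})^\epsilon\int_0^1\frac{m^2\,dx}{[m^2+x(1-x)k^2]^{1+\epsilon}}\,.
\end{equation}

A constant spacelike source $\cA_\mu$ thus gives each of the eight gluons a Chern--Simons term $\frac12aw\,\cA_\mu\epsilon^{\mu\nu\rho\lambda}G_\nu\partial_\rho G_\lambda$. In four dimensions the resulting vacuum energy is
\begin{equation}
4\int\frac{d^4k}{(2\pi)^4}\,\ln\left[1+a^2w^2\,\frac{\cA^2k^2-(\cA\cdot k)^2}{k^4}\right].
\end{equation}
Its quadratic term is $\frac12\Pi(0)\cA^2$. For two currents with weights $w_1$ and $w_2$, the double triangle is therefore
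\begin{equation}
\Pi(0)=\frac{3a^2}{8\pi^2}\int_0^\infty dk^2\,w_1w_2\,.
\label{tri}
\end{equation}

To check the normalization, put $k^2=4m^2\sinh^2u$, so that $f=2u/\sinh2u$ at $\epsilon=0$. Then $\int dk^2f^2=7\zeta_3m^2$. This is a relative correction $-\frac72\zeta_3a^2=-4.207a^2$ to $\Delta\rho_t$, which is the known SM value \cite{ADL,CKS}.

For $G$ we have $w_1w_2=-f$, and the integral diverges. We continue it to $D$ dimensions with Larin's definition of $\gamma_5$. Contracting the two $\epsilon$ tensors and averaging over angles multiplies eq.~(\ref{tri}) by $4r/D$, where $r=(D-1)(D-2)(D-3)/6$. The $k^2$ and $x$ integrals are the beta functions ${\rm B}(1-\epsilon,2\epsilon)$ and ${\rm B}(\epsilon,\epsilon)$, and they give
\begin{equation}
\frac{1}{\Gamma(2-\epsilon)}\int_0^\infty dk^2\left(\frac{\mu^2e^{\gamma_E}}{k^2}\right)^{\epsilon}f=\frac{m^2E^2}{1-\epsilon}\,.
\end{equation}

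The renormalized anomaly operator also contains the counterterm $\frac{a^2}{2\epsilon}\,\partial\cdot\sum_qJ_A^q$ \cite{Larin}. It multiplies the one-loop axial--pseudoscalar correlator of the top. With the same $\gamma_5$, this correlator is $rE$ in units of $3m^2/(2\pi^2)$. The sum is
\begin{equation}
ra^2\left[-\frac{E^2}{D(1-\epsilon)}+\frac{E}{2\epsilon}\right]
=ra^2\left[\frac{1}{4\epsilon^2}-\frac{3}{8\epsilon}-\frac{l^2}{4}-\frac{3l}{4}-\frac{7}{16}+O(\epsilon)\right].
\end{equation}
The non-local pole $l/\epsilon$ has cancelled. Subtracting $r$ times the remaining poles gives eq.~(\ref{G}). A different subtraction would change only the constant. That is a three-loop redefinition of $T^0$, which affects neither eq.~(\ref{gTp}) nor the NNLL result.

The single logarithm, which fixes $\gamma_T'$, can be checked with a convergent four-dimensional integral. Add a quark $t'$ of mass $M\gg m$, and consider the correlator of $J_A^t-J_A^b$ with the anomaly-free current $J_A^b-J_A^{t'}$. The weights are $-f_t$ and $f_{t'}$. For $K\gg m$ one has $\int_0^{K^2}dk^2f_t=m^2\ln^2(K^2/m^2)$. Also, $-df_{t'}$ is a probability measure under which $\ln(k^2/M^2)$ has mean 2 and variance 4. Integrating eq.~(\ref{tri}) by parts, we find that in the units of $G$ this correlator is
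\begin{equation}
-\frac{a^2}{4}\left(L^2+4L+8\right),\qquad L=\ln\frac{M^2}{m^2}\,.
\end{equation}
By the decoupling relation \cite{decoupling} quoted in Section 4, it must equal $G-\frac14a^2F$ at $l=L$, up to a constant. Equation (\ref{G}) gives $-\frac14a^2(L^2+3L+L)$, so both logarithms agree.

We turn to the functions in eq.~(\ref{AB}). They are the zero-momentum limit of the two-loop self-energies of \cite{twoloop}, which we have rederived in a form suited to expansion. With $x=m_1^2$, $y=m_2^2$ and the Euclidean measure $(\mu^2e^{\gamma_E})^\epsilon d^Dp/\pi^{D/2}$, define
\begin{equation}
J(x)=\int\frac{1}{p^2+x}\,,\qquad I(x,y)=\iint\frac{1}{(p^2+x)(k^2+y)(p-k)^2}\,.
\end{equation}
Contract the diagrams with $g^{\mu\nu}/D$ and take partial fractions. Then use the integration-by-parts identity
\begin{equation}
(x-y)\,\partial_xI=(D-3)I+\frac{D-2}{2x}J(x)J(y)\,.
\label{ibp}
\end{equation}
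Let $n=D-2$, $\tau=n^2(n+1)/(2n-2)$, and $[h]=(h(x)-h(y))/(x-y)$. The unrenormalized functions are
\begin{align}
A&=-\frac{2n}{D}[xJ]+\frac{2na}{3D}\Big(2I+\tau[J^2]-2[J][xJ]\Big),\nonumber\\
B&=-[J]+\frac a3\Big(\tau[J^2/x]-\frac{4(n+1)}{D}[J]^2\Big).
\end{align}
At $x=y$ they satisfy $A=2xB$ for all $D$, as vector current conservation requires. Mass renormalization multiplies the one-loop terms by $1-2a(1-\epsilon)/\epsilon$.

We need $J(x)=-xE/(1-\epsilon)$ and two limits of $I$, the second of which follows from eq.~(\ref{ibp}):
\begin{align}
I(x,0)&=-\frac{xE^2\,(1+2\zeta_2\epsilon^2+\dots)}{2(1-\epsilon)(1-2\epsilon)}\,,\nonumber\\
I(x+x\delta,x-x\delta)&=\frac{xE^2}{1-\epsilon}\left(-\frac{1}{1-2\epsilon}+\frac{\epsilon\,\delta^2}{1+2\epsilon}+\dots\right).
\end{align}
After the overall poles are subtracted, $B(x,x)$ reproduces the first two orders of $F$ in eq.~(\ref{F}), and
\begin{align}
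F_1&\equiv A(x,0)/x=l+\frac12+a\left(l^2+\frac23l+\frac{13}{12}-\frac23\zeta_2\right),\nonumber\\
F_2&\equiv B(x,0)=l+1+a\left(l^2+\frac53l+\frac{11}{4}\right),\nonumber\\
F_3&\equiv\lim_{m_2\to m_1}\frac{A-2m_1m_2B}{(m_1-m_2)^2}=l-\frac23+a\left(l^2-\frac53l-\frac{37}{36}\right).
\end{align}
The function $F_1$ agrees with the $W$ self-energy in \cite{CKS}. Each $F_i$ obeys $d(xF_i)/d\ln\mu^2=x(1+\frac53a)$, as eq.~(\ref{master}) requires.

\end{document}
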